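# A short proof of Popier's theorems on BSDEs with a singular terminal value at an exit time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popier (2007) considered the BSDE $dY=Y|Y|^q\,dt+Z\,dW$ up to the exit time $\tau$ of a diffusion $X$ from a $C^3$ domain. He proved that its minimal solution attains the terminal value $g(X_\tau)$ even when $g$ takes the value $+\infty$, and that it gives a viscosity solution of the corresponding Dirichlet problem. We give a short proof of these theorems and of their extension to general generators. One barrier on a ball shows that the solution is bounded until $X$ approaches the set $\{g=\infty\}$. Continuity at $\tau$ then follows from the continuity of Brownian martingales. No weighted estimate on $Z$, Green function or smoothness of the distance function is needed.

## 1. Statement

Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)$. Let $D\subset\mathbb R^d$ be bounded and open, and put $\rho=\operatorname{dist}(\cdot,\partial D)$. For $x\in\overline D$ let
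$$X_t=x+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s,\qquad \tau=\inf\{t\ge0:X_t\notin\overline D\}.$$
Put $m(x)=\mathbb E_x\tau$ and $\mathcal L=\frac12\operatorname{tr}(\sigma\sigma^*D^2)+b\cdot\nabla$. The subscript in $\mathbb E_x$ and $\mathbb P_x$ only recalls the starting point. Balls $B(x,r)$ are open, and $\|\sigma\|$ is the Frobenius norm. We assume the following.

- **(H1)** The coefficients $b,\sigma$ are Borel, $|b|+\|\sigma\|\le K$ for some $K>0$, and the SDE has a pathwise unique strong solution from every starting point.
- **(H2)** The function $m$ is bounded on $\overline D$, and $m(x)\to m(z)=0$ as $x\to z$, for every $z\in\partial D$.
- **(H3)** The generator $f:\mathbb R\to\mathbb R$ is nonincreasing and locally Lipschitz, with $f(0)=0$. For some $\kappa,q>0$, we have $f(y)\le-\kappa y^{1+q}$ for all $y\ge0$.
- **(H4)** The function $g:\partial D\to[0,\infty]$ is Borel, the set $\Gamma=\{g=\infty\}$ is closed, and $g$ is bounded on compact subsets of $\partial D\setminus\Gamma$.

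We allow $\Gamma=\varnothing$, in which case $\operatorname{dist}(\cdot,\Gamma)=\infty$.

By (H1), $X$ is strong Markov and its law is measurable in $x$ [3, Ch. 21]. Since $m=0$ on $\partial D$, the strong Markov property shows that $\tau$ is a.s. the first hitting time of $\partial D$. Thus $X_t\in D$ for $t<\tau$, and
$$\tau_\eta:=\inf\{t\ge0:\rho(X_t)\le\eta\}\uparrow\tau\qquad\text{as }\eta\downarrow0.$$

Put $\xi=g(X_\tau)$. As in [8, Definition 2], a *solution of the singular BSDE* started at $x\in D$ is a progressively measurable pair $(Y,Z)$ with the following properties.

- **(D1)** For all $\eta,T>0$, $\ \mathbb E\big[\sup_{t\le T}|Y_{t\wedge\tau_\eta}|^2+\int_0^{T\wedge\tau_\eta}|Z_s|^2ds\big]<\infty$.
- **(D2)** For all $\eta>0$, $\ dY_t=-f(Y_t)\,dt+Z_t\,dW_t$ on $[0,\tau_\eta]$.
- **(D3)** $Y_t=\xi$ and $Z_t=0$ for $t\ge\tau$, and $\lim_{t\uparrow\tau}Y_t=\xi$ a.s.

In [8] the left limit at $\tau$ is written $\lim_{t\to\infty}Y_{t\wedge\tau}$.

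Write $v^*$ and $v_*$ for the upper and lower semicontinuous envelopes of a function $v$. A locally bounded $v$ is a *viscosity subsolution* of $\mathcal Lv+f(v)=0$ in $D$ if
$$(\mathcal L\varphi)^*(x)+f(v^*(x))\ge0$$
whenever $\varphi\in C^2$ and $v^*-\varphi$ has a local maximum at $x\in D$. It is a *viscosity supersolution* if $(\mathcal L\varphi)_*(x)+f(v_*(x))\le0$ whenever $v_*-\varphi$ has a local minimum at $x\in D$. A *viscosity solution* is both. For continuous $b,\sigma$, the envelopes of $\mathcal L\varphi$ equal $\mathcal L\varphi$, and this is the definition used in [8].

**Theorem.** *Assume (H1)–(H4). The BSDE with terminal value $\xi\wedge n$ has a unique bounded solution $Y^n$, which increases with $n$. Put $Y=\lim_nY^n$, and let $u(x)=Y_0$ when $X_0=x$.*

**(a)** *For $x\in D$ there is $Z$ such that $(Y,Z)$ satisfies (D1)–(D3). Every nonnegative solution $(\bar Y,\bar Z)$ of the singular BSDE satisfies $\bar Y\ge Y$.*

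**(b)** *The function $u$ is a viscosity solution of $\mathcal Lu+f(u)=0$ in $D$, and $u=g$ on $\partial D$. For every $z\in\partial D$,*
$$g_*(z)\le\liminf_{D\ni x\to z}u(x)\le\limsup_{D\ni x\to z}u(x)\le g^*(z).\tag{1}$$
*In particular, if $g:\partial D\to[0,\infty]$ is continuous, then $u$, $u_*$ and $u^*$ tend to $g(z)$ at every $z\in\partial D$.*

**(c)** *Suppose also that $g$ and $b$ are continuous, that $\sigma$ is Lipschitz, and that for some $\mu$*
$$\langle x-y,\,b(x)-b(y)\rangle\le\mu|x-y|^2\quad\text{for all }x,y.\tag{M}$$
*Then $u\le v$ in $D$ for every nonnegative viscosity supersolution $v$ such that $\liminf_{D\ni x\to z}v(x)\ge g(z)$ for all $z\in\partial D$.*

Section 5 checks that Popier's hypotheses imply ours. Part (a) then contains Theorem 2 of [8], where $f(y)=-y|y|^q$, and part (b) contains Theorem 3. Parts (a)–(c) together contain Theorem 4 and the accompanying minimality statements.

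For the PDE results, [8, §5] assumes throughout the additional conditions listed in (c). Continuity of $g$ is in any case necessary for the boundary condition of [8, Definition 4], because the boundary limits of a function, if they all exist, form a continuous function.

## 2. Previous proofs and what is new

Popier's proof [8] rests on the $L^p$ theory of BSDEs with random horizon, the nonlinear Feynman–Kac formula and the stability theorem for viscosity solutions. It then has five main steps:

1. A Keller–Osserman bound, built from a regularized distance to $\partial D$ (Theorem 6).
2. Existence of $\lim_{t\uparrow\tau}Y_t$, by Itô's formula for $(Y^n)^{-q}$, a supermartingale decomposition and a second approximation (§3.1).
3. A second bound, on a domain obtained by pushing part of $\partial D$ along its normals. This is where $C^3$ regularity is used (Proposition 7).
4. Weighted $L^2$ estimates on $Z$, using the Green function (Propositions 4 and 8).
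5. Identification of the limit by test functions and weak compactness (§3.2.2). The test-function identity is used again for the boundary values of $u$ (Lemma 5).

Kruse and Popier [5] constructed minimal supersolutions for general drivers and filtrations. Samuel, Popier and Sezer [9, §§3–4] extended the continuity theorem to that setting and treated the associated PDE. Theirs is the only other proof I know of. It also treats the existence of the limit separately and relies on an integral estimate weighted by the distance to the boundary.

**What is new** is the following route, which removes steps 2, 4 and 5 and replaces steps 1 and 3 by one computation on a ball. We stop $X$ near $\Gamma$ instead of near $\partial D$. Up to that time $Y$ is a bounded solution, by dominated convergence. On $\{\xi<\infty\}$ this stopping time eventually *equals* $\tau$, so there is no limit left to identify. The comparison lemma used for the barrier also gives the viscosity property directly. As a by-product, ellipticity and $C^3$ regularity are replaced by (H2).

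Parts (a) and (b) use only textbook stochastic calculus and quote no theorem about BSDEs or PDEs. Part (c) uses, as [8] does, the standard comparison theorem for finite viscosity solutions.

The individual tools are classical. The barrier goes back to Keller [4] and Osserman [7], and appears in [8, Remark 3] when $D$ is itself a ball. Local bounds near a nonsingular part of the boundary are standard in the PDE theory; see [2, 6]. The shift $f(y)+\lambda y$ in Lemma 2 comes from the method of monotone iteration, and the quartic perturbation of test functions is a standard viscosity device.

I do not treat the wider setting of [9]. Nor do I reprove the side results of [8] on the explosion rate and on interior regularity, which its Theorems 2–4 do not need.

## 3. Four lemmas

Let $S\le\tau$ be a stopping time. Let $U$ be an adapted process that is continuous and bounded by a constant on $[0,S]$. Call $U$ a *bounded solution* (respectively *subsolution*, *supersolution*) *on $[0,S]$* if
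$$M^U_t=U_{t\wedge S}+\int_0^{t\wedge S}f(U_s)\,ds$$
is a martingale (respectively submartingale, supermartingale).

We have $|M^U_t|\le C(1+t\wedge\tau)$ and $\mathbb E\tau<\infty$. Hence it is enough to check these properties locally, and optional stopping holds at all stopping times. By martingale representation, $U$ is a bounded solution exactly when $dU=-f(U)\,dt+Z\,dW$ on $[0,S]$ for some $Z$ with $\mathbb E\int_0^{T\wedge S}|Z_s|^2ds<\infty$ for all $T$. This $Z$ is unique.

For a ball $B$ containing the starting point, put $\tau_B=\tau\wedge\inf\{t:X_t\notin B\}$. If $\psi$ is $C^2$ near $\overline B$, Itô's formula gives
$$\mathcal L\psi+f(\psi)\le0\text{ in }B\quad\Longrightarrow\quad\psi(X)\text{ is a bounded supersolution on }[0,\tau_B].\tag{2}$$
The reverse inequality gives a bounded subsolution.

**Lemma 1 (comparison).** *Let $U$ be a bounded subsolution and $V$ a bounded supersolution on $[0,S]$, with $U_S\le V_S$. Then a.s. $U\le V$ on $[0,S]$.*

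*Proof.* Fix $t$. Put $R=t\wedge S$ and $T=\inf\{s\in[R,S]:U_s\le V_s\}$. Then $U_T\le V_T$. On $[R,T)$ we have $U>V$, hence $f(U)\le f(V)$. By optional stopping,
$$U_R-V_R\le\mathbb E\Big[U_T-V_T+\int_R^T\big(f(U_s)-f(V_s)\big)ds\ \Big|\ \mathcal F_R\Big]\le0.$$
Apply this to all rational $t$ and use continuity. ∎

The next lemma is standard. We prove it to keep the paper self-contained.

**Lemma 2 (bounded data).** *For each $n$ there is a Borel function $u_n:\overline D\to[0,n]$, equal to $g\wedge n$ on $\partial D$, with the following property. For each starting point there is a bounded solution $Y^n$ on $[0,\tau]$ such that $Y^n_S=u_n(X_S)$ a.s. for every stopping time $S\le\tau$.*

*Proof.* Let $\lambda>0$ be a Lipschitz constant of $f$ on $[0,n]$, and put $h(y)=f(y)+\lambda y$. On $[0,n]$ the function $h$ is nondecreasing and $\lambda$-Lipschitz, and $0\le h\le\lambda n$. For Borel $v:\overline D\to[0,n]$ put
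$$H_v=e^{-\lambda\tau}(\xi\wedge n)+\int_0^\tau e^{-\lambda s}h(v(X_s))\,ds\in[0,n],\qquad\Phi v(x)=\mathbb E_xH_v.$$
By Jensen's inequality,
$$\|\Phi v-\Phi v'\|_\infty\le\sup_x\mathbb E_x[1-e^{-\lambda\tau}]\,\|v-v'\|_\infty\le\big(1-e^{-\lambda\|m\|_\infty}\big)\|v-v'\|_\infty.$$
So $\Phi$ has a fixed point $u_n$. It equals $g\wedge n$ on $\partial D$, where $\tau=0$.

Let $N$ be the continuous martingale $N_t=\mathbb E[H_{u_n}\mid\mathcal F_t]$. Define $Y^n$ on $[0,\tau]$ by
$$e^{-\lambda t}Y^n_t=N_t-\int_0^te^{-\lambda s}h(u_n(X_s))\,ds.$$
For $S\le\tau$, the strong Markov property gives $Y^n_S=\Phi u_n(X_S)=u_n(X_S)$. Hence $0\le Y^n\le n$, and by Fubini's theorem we may replace $u_n(X_s)$ by $Y^n_s$ in the integral. The product rule then gives $dY^n_t=-f(Y^n_t)\,dt+e^{\lambda t}dN_t$. ∎

By Lemma 1, $Y^n$ is the only bounded solution with terminal value $\xi\wedge n$, so it is the approximation used in [8]. Lemma 1 also gives $Y^n\le Y^{n+1}$. Extend $Y^n$ by $\xi\wedge n$ after $\tau$. The limits $Y=\lim Y^n$ and $u=\lim u_n$ satisfy $u=g$ on $\partial D$, $Y_t=\xi$ for $t\ge\tau$, and
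$$Y_S=u(X_S)\quad\text{a.s., for every stopping time }S\le\tau.\tag{3}$$

**Lemma 3 (the barrier).** *There is $C=C(K,\kappa,q)$ such that, for all $x\in\overline D$ and $0<r\le1$,*
$$u(x)\le\sup_{\partial D\cap B(x,r)}g+Cr^{-2/q},\qquad\text{where }\sup\varnothing=0.$$

*Proof.* Call the supremum $G$; we may assume it is finite. Put $p=2/q$ and $w(y)=1-|y-x|^2/r^2$. In $B(x,r)$ we have
$$0<w\le1,\qquad|\mathcal Lw|\le(K^2+2K)r^{-2},\qquad|\sigma^*\nabla w|^2\le4K^2r^{-2}.$$
Hence, with $c=p(K^2+2K)+2p(p+1)K^2$,
$$\mathcal L(w^{-p})=-pw^{-p-1}\mathcal Lw+\tfrac12p(p+1)w^{-p-2}|\sigma^*\nabla w|^2\le cr^{-2}w^{-p-2}.$$
Put $A=(c/\kappa)^{1/q}r^{-2/q}$ and $\psi=G+Aw^{-p}$. Since $p+2=p(1+q)$,
$$\mathcal L\psi\le\kappa(Aw^{-p})^{1+q}\le\kappa\psi^{1+q}\le-f(\psi)\quad\text{in }B(x,r).$$

Fix $n$. Choose $B=B(x,r')$ with $r'<r$ so close to $r$ that $\psi\ge n$ on $\partial B$. Start $X$ at $x$. At time $\tau_B$, either $X$ is on $\partial B$, or $\tau_B=\tau$ and $\xi\le G$. In both cases $Y^n_{\tau_B}\le\psi(X_{\tau_B})$. By (2) and Lemma 1, $u_n(x)\le\psi(x)=G+A$. Let $n\to\infty$. ∎

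For $\eta>0$ define
$$C_\eta=\sup\{u(y):y\in\overline D,\ \operatorname{dist}(y,\Gamma)\ge\eta\},\qquad S_\eta=\tau\wedge\inf\{t\ge0:\operatorname{dist}(X_t,\Gamma)\le\eta\}.$$
By (H4), $g$ is bounded on the compact set $\{z\in\partial D:\operatorname{dist}(z,\Gamma)\ge\eta/2\}$. So Lemma 3 with $r=\min(1,\eta/2)$ gives $C_\eta<\infty$.

**Lemma 4 (passage to the limit).** *If the starting point satisfies $\operatorname{dist}(x,\Gamma)>\eta$, then $Y$ is a bounded solution on $[0,S_\eta]$, with $0\le Y\le C_\eta$ there. In particular, $Y$ is continuous on the closed interval $[0,S_\eta]$.*

*Proof.* Write $S=S_\eta$. We have $0\le Y^n_{t\wedge S}=u_n(X_{t\wedge S})\le C_\eta$ a.s. for each $t$, hence for all $t$ at once by continuity. Form $M^{Y^n}$ and $M^Y$ with this $S$.

By dominated convergence, a.s. $M^{Y^n}_t\to M^Y_t$ for all $t\in[0,\infty]$. The terminal values also converge in $L^1$, since $|M^{Y^n}_\infty|\le C_\eta+|f(C_\eta)|\tau$. By Doob's maximal inequality, $M^{Y^n}_t$ converges uniformly in $t$, in probability, to the continuous martingale $\mathbb E[M^Y_\infty\mid\mathcal F_t]$. Therefore $M^Y$ is indistinguishable from this continuous martingale. ∎

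## 4. Proof of the Theorem

### Part (a)

*The equation.* Apply Lemma 4 with $\eta=1/k<\rho(x)$. Martingale representation gives an integrand on each $[0,S_{1/k}]$, and these integrands agree by uniqueness. Since $\Gamma\subset\partial D$, we have $\tau_\eta\le S_\eta\le\tau$. So the integrands define a process $Z$ on $[0,\tau)$ for which (D1) and (D2) hold. Set $Z_t=0$ for $t\ge\tau$.

*The terminal value.* On $\{\xi<\infty\}$, the compact path $X([0,\tau])$ does not meet the closed set $\Gamma$. Hence $S_{1/k}=\tau$ for all large $k$, depending on $\omega$. By Lemma 4, $\lim_{t\uparrow\tau}Y_t=Y_\tau=\xi$.

On $\{\xi=\infty\}$, we have $\liminf_{t\uparrow\tau}Y_t\ge\lim_{t\uparrow\tau}Y^n_t=n$ for every $n$. This proves (D3).

*Minimality.* Let $(\bar Y,\bar Z)$ be a nonnegative solution. By (D2) and (D3), $\bar Y$ is continuous from $[0,\tau]$ to $[0,\infty]$ and finite on $[0,\tau)$. For $n$ larger than the constant $\bar Y_0$, put
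$$R_n=\tau\wedge\inf\{t:\bar Y_t\ge n\}.$$
Then $0\le\bar Y\le n$ on $[0,R_n]$. By (D2), $\bar Y$ is a bounded solution on each $[0,R_n\wedge\tau_\eta]$. By dominated convergence as $\eta\downarrow0$, it is one on $[0,R_n]$.

Either $\bar Y_{R_n}=n$, or $R_n=\tau$ and $\bar Y_{R_n}=\xi$. In both cases $\bar Y_{R_n}\ge Y^n_{R_n}$, so Lemma 1 gives $\bar Y\ge Y^n$ on $[0,R_n]$. Every $t<\tau$ lies in $[0,R_n]$ for large $n$, so $\bar Y_t\ge Y_t$. For $t\ge\tau$ both equal $\xi$. ∎

### Part (b)

*The equation.* By Lemma 3, $u$ is locally bounded in $D$. Let $u^*-\varphi$ have a local maximum at $x_0\in D$. Adding a constant to $\varphi$, assume $\varphi(x_0)=u^*(x_0)$. Suppose for a contradiction that
$$(\mathcal L\varphi)^*(x_0)+f(\varphi(x_0))<0.$$
Put $B=B(x_0,r)$ and $\psi=\varphi+|\cdot-x_0|^4-r^4$. In $B$ we have $\psi-\varphi=O(r^4)$ and $\mathcal L\psi-\mathcal L\varphi=O(r^2)$. So for small $r$,
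$$\overline B\subset D,\qquad\mathcal L\psi+f(\psi)\le0\ \text{ in }B,\qquad u\le\varphi=\psi\ \text{ on }\partial B.$$

Start $X$ at any $x\in B$. Since $\tau_B\le S_\eta$ for small $\eta$, Lemma 4 shows that $Y$ is a bounded solution on $[0,\tau_B]$. By (3), $Y_{\tau_B}=u(X_{\tau_B})\le\psi(X_{\tau_B})$. By (2) and Lemma 1, $u(x)\le\psi(x)$. As this holds throughout $B$,
$$u^*(x_0)\le\psi(x_0)=u^*(x_0)-r^4,$$
a contradiction. So $u$ is a viscosity subsolution. The supersolution property follows in the same way, using $u_*$ and $\psi=\varphi-|\cdot-x_0|^4+r^4$, with the inequalities reversed.

*The boundary values.* Fix $z\in\partial D$. For every stopping time $S\le\tau$, the Itô isometry gives $\mathbb E_x|X_S-x|\le Km(x)+K\sqrt{m(x)}$. So by (H2), for every $\delta>0$,
$$\sup_{S\le\tau}\mathbb P_x\big(X_S\notin B(z,\delta)\big)\to0\qquad\text{as }x\to z.\tag{4}$$

For the lower bound, $Y^n\le n$ gives
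$$u(x)\ge u_n(x)=\mathbb E_x\Big[\xi\wedge n+\int_0^\tau f(Y^n_s)\,ds\Big]\ge\mathbb E_x[g(X_\tau)\wedge n]+f(n)m(x).$$
By (4) and (H2), $\liminf_{x\to z}u(x)\ge g_*(z)\wedge n$. Let $n\to\infty$.

The upper bound is trivial if $z\in\Gamma$. Otherwise choose $0<\delta<\eta<\frac12\operatorname{dist}(z,\Gamma)$, and let $x\in D\cap B(z,\delta)$. If $X_{S_\eta}\in B(z,\delta)$, then $\operatorname{dist}(X_{S_\eta},\Gamma)>\eta$, so $S_\eta=\tau$ and $Y_{S_\eta}=g(X_\tau)$. Since $f(Y)\le0$, Lemma 4 gives
$$u(x)\le\mathbb E_xY_{S_\eta}\le\sup_{\partial D\cap B(z,\delta)}g+C_\eta\,\mathbb P_x\big(X_{S_\eta}\notin B(z,\delta)\big).$$
Let $x\to z$, using (4), and then let $\delta\downarrow0$. This proves (1). ∎

### Part (c)

For $\varepsilon>0$ put $f_\varepsilon(y)=f(y)-\varepsilon y$. We use the following case of the comparison theorem in Crandall, Ishii and Lions [1, Theorem 3.3 and Example 3.6].

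> Let $\sigma$ be Lipschitz, let $b$ be continuous and satisfy (M), and let $f$ be continuous and nonincreasing. Let $v_1,v_2:\overline D\to\mathbb R$ be upper and lower semicontinuous, respectively. Suppose that $v_1$ is a viscosity subsolution and $v_2$ a viscosity supersolution of $\mathcal Lv+f_\varepsilon(v)=0$ in $D$. If $v_1\le v_2$ on $\partial D$, then $v_1\le v_2$ on $\overline D$.

Fix $n$. The pair $(f_\varepsilon,g\wedge n)$ satisfies (H3) and (H4). Let $\tilde Y$ and $\tilde u$ be the corresponding bounded solution and function, both with values in $[0,n]$. By (b), $\tilde u^*$ is a viscosity subsolution for $f_\varepsilon$, equal to $g\wedge n$ on $\partial D$.

Since $f_\varepsilon\le f\le0$ on $[0,\infty)$, both $v_*$ and the constant $n$ are viscosity supersolutions for $f_\varepsilon$. Hence so is $v_*\wedge n$. Extended by $g\wedge n$ to $\partial D$, this function is lower semicontinuous on $\overline D$. The comparison theorem gives $\tilde u\le v$ in $D$.

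Finally, $\tilde Y$ is a bounded subsolution for $f$, so $\tilde Y\le Y^n$ by Lemma 1. Therefore
$$u_n(x)-\tilde u(x)=\mathbb E_x\int_0^\tau\big(f(Y^n_s)-f(\tilde Y_s)+\varepsilon\tilde Y_s\big)ds\le\varepsilon n\,m(x).$$
Thus $u_n\le v+\varepsilon n\,m$. Let $\varepsilon\downarrow0$ and then $n\to\infty$. ∎

## 5. Popier's hypotheses imply (H1)–(H4)

Conditions (A1) and (A2) of [8] give (H4). The generator $-y|y|^q$ and the $C^1$ generators of [8, Theorem 4] satisfy (H3). It remains to check (H1) and (H2) in the two settings considered in [8].

**The main setting.** Here $b$ is bounded and measurable, $\sigma$ is bounded and Lipschitz, $\sigma\sigma^*\ge\alpha\,\mathrm{Id}$ with $\alpha>0$, and $\partial D$ is $C^3$. For such coefficients, strong existence and pathwise uniqueness are Veretennikov's theorem [10], as in [8]. This is (H1).

For (H2) we need only an exterior ball at each boundary point. Given $z\in\partial D$, choose $B(y,R)$ disjoint from $\overline D$ with $|z-y|=R$. Put
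$$\chi(x)=e^{-kR^2}-e^{-k|x-y|^2}.$$
Then $\chi(z)=0$. On $\overline D$ we have $\chi\ge0$ and
$$-\mathcal L\chi(x)\ge e^{-k|x-y|^2}\big(2k^2\alpha R^2-kK^2-2kK(R+\operatorname{diam}D)\big).$$
Fix $k$ so large that the bracket is positive. Then $\mathcal L\chi\le-c$ on $\overline D$ for some $c>0$. Itô's formula gives
$$0\le\mathbb E_x\chi(X_{t\wedge\tau})\le\chi(x)-c\,\mathbb E_x[t\wedge\tau].$$
Hence $m\le\chi/c$ on $\overline D$, which proves (H2).

**The degenerate variant** (the "Important remark" in the introduction of [8]). Here ellipticity is dropped, and $b$ is continuous and satisfies (M). It is assumed that $\tau=0$ a.s. from every boundary point and that $\sup_x\mathbb E_xe^{\beta\tau}<\infty$ for some $\beta>0$.

Condition (H1) is classical in this case. We now show the starting point as a superscript. Itô's formula and Gronwall's lemma give $\mathbb E|X^x_t-X^z_t|^2\le e^{Ct}|x-z|^2$. So every sequence $x_j\to z\in\partial D$ has a subsequence along which, a.s., $X^{x_j}_t\to X^z_t$ for all rational $t$.

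Since $\tau^z=0$, the path $X^z$ lies in the open set $\mathbb R^d\setminus\overline D$ at arbitrarily small rational times. Hence $\tau^{x_j}\to0$ a.s. along the subsequence. The exponential moment makes the exit times uniformly integrable, and (H2) follows. ∎
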